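\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Common hypercyclic subspaces for convolution operators]{Existence and non-existence of common hypercyclic subspaces for convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks[3]
\begin{document}
\begin{abstract}
We prove that any countable family of non-scalar convolution operators on $H(\C^d)$ has a common hypercyclic subspace. This remains true after adding all their non-zero multiples and all the non-scalar operators $\mu T_aD^\alpha$, where $T_a$ is a translation and $D^\alpha$ is a partial derivative. Countability cannot be dispensed with: there is a curve of convolution operators with a residual set of common hypercyclic vectors, no uncountable part of which has a common hypercyclic subspace.
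\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a continuous linear operator on a separable Fr\'echet space $X$. A vector $x$ is hypercyclic for $T$ when $\{T^nx:n\ge0\}$ is dense in $X$. A common hypercyclic vector for a family of operators is a vector which is hypercyclic for all its members, and a common hypercyclic subspace is a closed infinite-dimensional subspace whose non-zero elements are common hypercyclic vectors. Countably many hypercyclic operators always share a hypercyclic vector, by Baire's theorem. The situation is different for subspaces: a hypercyclic operator may have none~\cite{Mon}, and two operators may each have one without sharing any~\cite{Aro}. We refer to~\cite{Gro} for the general theory.

We study this problem for the convolution operators on the space $H(\C^d)$ of entire functions, $d\ge1$. These are the operators which commute with all the translations $T_af=f(\cdot+a)$. For $\zeta\in\C^d$, for an entire function $\varphi$ and for $\tau>0$, put
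\[|\zeta|=|\zeta_1|+\dots+|\zeta_d|\quad\text{and}\quad \|\varphi\|_\tau=\sup_{\zeta\in\C^d}|\varphi(\zeta)|e^{-\tau|\zeta|}.\]
Let $\E$ be the algebra of functions of exponential type ($\|\varphi\|_\tau<\infty$ for some $\tau$). Let $\E_0$ be the subalgebra of functions of zero type ($\|\varphi\|_\tau<\infty$ for every $\tau$), which contains the polynomials and is a Fr\'echet space for the norms $\|\cdot\|_\tau$. Godefroy and Shapiro~\cite{God} showed that the convolution operators are exactly the operators $\varphi(D)$ with symbol $\varphi\in\E$. They also showed that those which are non-scalar, \emph{i.e.} not a multiple of the identity, are hypercyclic and have a dense set of periodic points. Their argument proves that these operators are even mixing (see~\cite[Theorem~3.1]{Gro}).

On $H(\C)$, every non-scalar convolution operator has a hypercyclic subspace~\cite{BerM, Pet, ShkD, Men1}. As for families, common hypercyclic vectors were found by Costakis and Sambarino~\cite{Cos} for $\{\mu D\}_{\mu\ne0}$ and $\{T_a\}_{a\neq0}$, and by Shkarin~\cite{Shk} for $\{\mu T_a\}_{\mu,a\ne0}$ and for the non-zero multiples of any non-scalar convolution operator. Translations in several variables are treated in~\cite{Bay2, BayG}. On the other hand, the family of all non-scalar convolution operators has no common hypercyclic vector~\cite{Shk}.

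Criteria for the existence of common hypercyclic subspaces are given in~\cite{Aro, Bay1, Bes}; see also~\cite{Alb, Ber} for recent results on weighted shifts and on sequences of differential operators. B\`es and Menet~\cite[Question~4]{Bes} asked whether the non-zero multiples of a non-scalar convolution operator on $H(\C)$ share a hypercyclic subspace, and they proved it for polynomial symbols. The result closest to ours is the following one.

\begin{theorem}[Menet~\cite{Men2}]\label{thmMenet}
On $H(\C)$, the operators $\mu D$ and $\mu T_a$, where $\mu,a\in\C\setminus\{0\}$, have a common hypercyclic subspace.
\end{theorem}

Our main result replaces $D$ by any countable collection of convolution operators, allows products with translations, and holds in every dimension.

\begin{theorem}\label{mainthm}
Let $d\ge1$ and let $\A$ be a countable subset of $\E$. The non-scalar operators among
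\[\mu\varphi(D),\qquad T_a\varphi(D),\qquad \mu T_a\psi(D)\qquad(\varphi\in\A,\ \psi\in\A\cap\E_0,\ \mu\in\C,\ a\in\C^d)\]
have a common hypercyclic subspace in $H(\C^d)$.
\end{theorem}

Theorem~\ref{thmMenet} is contained in the case $d=1$, $\A=\{1,\zeta\}$, and the case where $\A$ is a singleton contains a positive answer to the question of B\`es and Menet. When $\A$ is the set of monomials, we obtain one subspace for all the non-scalar operators $\mu T_aD^\alpha$, that is, for the semigroup generated by the multiples of the translations and of the partial derivatives. We deduce Theorem~\ref{mainthm} in Section~\ref{SecMain} from the following principle, which is proved in Section~\ref{SecTransfer}.

\begin{theorem}\label{transfer}
Let $\A$ be a countable subset of $\E$, endowed with the discrete topology, and let $\Lambda$ be a $\sigma$-compact subset of $\A\times\C^d\times\E_0$. The family $\{\varphi(D)T_a\psi(D)\}_{(\varphi,a,\psi)\in\Lambda}$ has a common hypercyclic subspace if and only if it has a common hypercyclic vector.
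\end{theorem}

It is tempting to conjecture that this equivalence holds for every family of convolution operators, and that the condition $\psi\in\E_0$ is superfluous in Theorem~\ref{mainthm}. We disprove both statements in Section~\ref{SecNeg}. In fact, neither the zero type in Theorem~\ref{mainthm}, nor the countability of $\A$, nor the $\sigma$-compactness of $\Lambda$ can be omitted.

\begin{theorem}\label{sharp}
Let $d=1$.
\begin{enumerate}[\upshape(a)]
\item The family $\{\mu T_a(I+T_1)\}_{\mu>0,\,a\in\R}$ has no common hypercyclic vector.
\item The operators $A_t=\sin(D+t)\sinh(D+t)$, $t\in[0,\frac14]$, have a residual set of common hypercyclic vectors. However, for $E\subset[0,\frac14]$, the family $\{A_t\}_{t\in E}$ has a common hypercyclic subspace if and only if $E$ is at most countable.
\item There is a set $\Psi\subset\E_0$ such that $\{\psi(D)\}_{\psi\in\Psi}$ has a common hypercyclic vector but no common hypercyclic subspace.
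\end{enumerate}
\end{theorem}

We do not determine all the symbols $\varphi\in\E$ for which the operators $\mu T_a\varphi(D)$ share a hypercyclic vector.

\section{Common hypercyclic subspace for $\{\varphi(D)T_a\psi(D)\}_{(\varphi,a,\psi)\in\Lambda}$}\label{SecTransfer}

From now on $X=H(\C^d)$. We write $\|z\|=\max_k|z_k|$ and $e_\zeta(z)=\exp(\sum_k\zeta_kz_k)$. Thus $\varphi(D)e_\zeta=\varphi(\zeta)e_\zeta$, the symbol of $T_a$ is $e_a$, and $|e_a(\zeta)|\le e^{\|a\||\zeta|}$. For $f=\sum_\alpha c_\alpha z^\alpha$ and $r>0$, we let $p_r(f)=\sum_\alpha|c_\alpha|r^{|\alpha|}$. These norms define the topology of $X$, since Cauchy's inequalities give
\begin{equation}\label{cauchy}
\sup_{\|z\|\le r}|f(z)|\le p_r(f)\le 3^d\sup_{\|z\|\le 3r/2}|f(z)|.
\end{equation}
We have $p_r(e_\zeta)=e^{r|\zeta|}$. If $\val(f)$ denotes the least $|\alpha|$ with $c_\alpha\neq0$, then
\begin{equation}\label{val}
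p_r(f)\le (r/r')^{\val(f)}p_{r'}(f)\qquad(r<r').
\end{equation}
By Cauchy's inequalities again, the coefficient of $\zeta^\alpha$ in $\varphi$ has modulus at most $\|\varphi\|_\tau(3\tau)^{|\alpha|}/\alpha!$. Since $\sum_\alpha t^{|\alpha|}p_r(D^\alpha f)/\alpha!=p_{r+t}(f)$, we get
\begin{equation}\label{tame}
p_r(T_af)\le p_{r+\|a\|}(f)\quad\text{and}\quad p_r(\varphi(D)f)\le\|\varphi\|_\tau\,p_{r+3\tau}(f).
\end{equation}
A family $\{S_\lambda\}$ is called continuous if $(\lambda,f)\mapsto S_\lambda f$ is continuous. By~\eqref{tame}, the family in Theorem~\ref{transfer} is continuous. Finally, if $\ell$ is a continuous linear form on $X$, then $\widehat\ell(\zeta)=\ell(e_\zeta)$ is an entire function, which vanishes identically only if $\ell=0$.

We will split $\Lambda$ into pieces of two kinds. On the first kind the symbols have zero type, and we use polynomials of large valuation, as in~\cite{ShkD, Men1, Men2}. On the second kind the symbols have positive type, and we need a substitute for the use of Mergelyan's Theorem in~\cite{Men2}. We obtain it by duality, measuring the type through the quantity
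\[\sigma(\varphi)=\limsup_{r\to\infty}\frac1r\int_{\T^d}\log^+|\varphi(r\omega/d)|\,d\omega,\]
where $d\omega$ is the normalized Haar measure. The first assertion below is a form of Jensen's inequality.

\begin{lemma}\label{jensen}
Let $\varphi\in\E$.
\begin{enumerate}[\upshape(i)]
\item If $G$ is a non-zero entire function and $|G(\zeta)|\max(1,|\varphi(\zeta)|)^N\le Ce^{\rho|\zeta|}$ on $\C^d$, then $N\sigma(\varphi)\le\rho$.
\item We have $\sigma(\varphi)=0$ if and only if $\varphi\in\E_0$.
\item If $\varphi\ne0$, there is at most one $a\in\C^d$ such that $e_a\varphi\in\E_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The mean $\int_{\T^d}\log|G(r\omega/d)|\,d\omega$ is finite and non-decreasing in $r$. It therefore suffices to take logarithms, to integrate over $\zeta=r\omega/d$ and to divide by $r$.

(ii) Clearly $\sigma(\varphi)\le\tau$ whenever $\|\varphi\|_\tau<\infty$. Conversely, $\log^+|\varphi|$ is plurisubharmonic, so Poisson's inequality in the polydisc of radius $2|\zeta|$ gives
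\[\log^+|\varphi(\zeta)|\le3^d\int_{\T^d}\log^+\big|\varphi(2|\zeta|\omega)\big|\,d\omega,\]
which is $o(|\zeta|)$ if $\sigma(\varphi)=0$.

(iii) If $G=e_a\varphi$ and $e_b\varphi$ are in $\E_0$, then $|G|\max(1,|e_{b-a}|)=O(e^{\rho|\zeta|})$ for every $\rho>0$. By (i) and (ii), $e_{b-a}\in\E_0$, and hence $a=b$.
\end{proof}

We say that a non-empty set $\mathcal B$ of symbols is \emph{of the first kind} if it is a bounded subset of $\E_0$. We say that it is \emph{of the second kind} if there are $\varphi\in\E\setminus\E_0$ and $C>0$ such that
\begin{equation}\label{second}
|\chi(\zeta)|\le C|\varphi(\zeta)|e^{\sigma(\varphi)|\zeta|/2}\qquad(\chi\in\mathcal B,\ \zeta\in\C^d).
\end{equation}
In both cases, it follows from~\eqref{tame} that for all $j\ge1$ and $N'\ge N\ge1$,
\begin{equation}\label{defq}
q(f)=\sup_{\chi\in\mathcal B}\ \max_{N\le n\le N'}p_j(\chi(D)^nf)
\end{equation}
is a continuous seminorm. If $\mathcal B$ is of the first kind, the inequality $\|\chi^n\|_{1/3}\le\|\chi\|_{1/(3n)}^n$ shows moreover that
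\begin{equation}\label{first}
q\le C'p_{j+1}\quad\text{for some constant }C'.
\end{equation}

\begin{lemma}\label{split}
The set $\Lambda$ of Theorem~\ref{transfer} is a countable union of compact sets $K$ such that $\{\varphi e_a\psi:(\varphi,a,\psi)\in K\}$ is of the first or of the second kind.
\end{lemma}
\begin{proof}
We may assume that $\Lambda$ is compact and that its first coordinate is a fixed function $\varphi\neq0$. The functions $\psi$ which occur then form a bounded subset of $\E_0$. If $e_b\varphi\in\E_0$, the part of $\Lambda$ where $a=b$ is of the first kind, and there is at most one such $b$. For any other $b$, we have $\sigma:=\sigma(e_b\varphi)>0$, and
\[|(\varphi e_a\psi)(\zeta)|\le\|\psi\|_{\sigma/4}\,|(e_b\varphi)(\zeta)|\,e^{\sigma|\zeta|/2}\quad\text{if }\|a-b\|\le\sigma/4.\]
So the part of $\Lambda$ where $\|a-b\|\le\sigma/4$ is of the second kind. By the Lindel\"of property, countably many of these balls cover the non-exceptional values of $a$.
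\end{proof}

Here is the announced approximation result. It is essential that the condition on $N$ does not involve $N'$.

\begin{prop}\label{runge}
Let $\mathcal B$ satisfy~\eqref{second}, let $\sigma=\sigma(\varphi)$, let $R,j\ge1$ and let $q$ be given by~\eqref{defq} with $N'\ge N>2(R+j)/\sigma$. For every $g\in X$ and every $\eps>0$, there is $f\in X$ such that $p_R(f-g)<\eps$ and $q(f)<\eps$.
\end{prop}
\begin{proof}
Otherwise, $(g,0)$ is not in the closure of the diagonal of $X\times X$ for the seminorm $p_R(f_1)+q(f_2)$. The Hahn--Banach Theorem then gives a non-zero linear form $\ell$ such that $|\ell|\le p_R$ and $|\ell|\le q$. Testing on $e_\zeta$, we find $C'\ge1$ such that
\[|\widehat\ell(\zeta)|\le e^{R|\zeta|}\quad\text{and}\quad|\widehat\ell(\zeta)|\le C'e^{j|\zeta|}\max_{N\le n\le N'}\big(|\varphi(\zeta)|e^{\sigma|\zeta|/2}\big)^n.\]
By the second inequality, $G=\widehat\ell/\varphi^N$ is locally bounded, so it extends to a non-zero entire function. We claim that
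\[|G(\zeta)|\max(1,|\varphi(\zeta)|)^N\le C'e^{(R+j+N\sigma/2)|\zeta|}.\]
Indeed, if $|\varphi(\zeta)|e^{\sigma|\zeta|/2}\ge1$, the left-hand side is at most $|\widehat\ell(\zeta)|e^{N\sigma|\zeta|/2}$ and we use the first inequality. If $0<|\varphi(\zeta)|e^{\sigma|\zeta|/2}<1$, the left-hand side equals $|G(\zeta)|$ and we use the second one, in which the maximum is attained at $n=N$. The claim extends to the zeros of $\varphi$ by continuity. Lemma~\ref{jensen} now yields $N\sigma\le R+j+N\sigma/2$, contrary to the choice of $N$.
\end{proof}

The next lemma is the only place where the common hypercyclic vector is used. It rests on the classical idea of producing new hypercyclic vectors from the commutant (compare~\cite{Bou}).

\begin{lemma}\label{tuple}
Let $\{S_\lambda\}_{\lambda\in K}$ be a continuous family of convolution operators with a common hypercyclic vector, where $K$ is compact and non-empty. Let $U_1,\dots,U_s$ and $V_1,\dots,V_s$ be non-empty open subsets of $X$ and let $N\ge1$. There are $x_k\in U_k$ $(1\le k\le s)$ and $N'\ge N$ such that, for each $\lambda\in K$, some $n\in[N,N']$ satisfies $S_\lambda^nx_k\in V_k$ for all $k\le s$.
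\end{lemma}
\begin{proof}
Let $f$ be a common hypercyclic vector and let $S$ be a member of the family. The orbit of $f$ under $S$ visits each $U_k$ infinitely often, and $S$ is mixing. Starting from $W_0=X$, we can thus choose successively $n_1,\dots,n_s$ such that $x_k:=S^{n_k}f\in U_k$ and $W_k:=W_{k-1}\cap S^{-n_k}(V_k)\ne\emptyset$. The open sets $\{\lambda:S_\lambda^nf\in W_s\}$, $n\ge N$, cover $K$, so those with $n\le N'$ already cover $K$ for some $N'$. If $S_\lambda^nf\in W_s$, then $S_\lambda^nx_k=S^{n_k}S^n_\lambda f\in V_k$ for every $k$.
\end{proof}

As in the proofs of Criterion~$M_0$ (see~\cite{Mon, Pet, Bes}), our subspace will be spanned by a small perturbation of a basic sequence. Here the sequence and its perturbation have to be constructed simultaneously.

\begin{proof}[Proof of Theorem~\ref{transfer}]
Denote the family by $\{S_\lambda\}_{\lambda\in\Lambda}$ and assume that $\Lambda\neq\emptyset$ and that there is a common hypercyclic vector. Consider the quadruples $(K,y,j,k)$, where $K$ is one of the non-empty compact sets of Lemma~\ref{split}, $y$ belongs to a fixed countable dense subset of $X$, and $j,k$ are positive integers. List them as $(K_s,y_s,j_s,k_s)_{s\ge1}$, in such a way that $k_s\le s$ and that each of them occurs infinitely often. We say that $s$ is of the first or of the second kind according to the kind of $K_s$.

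We let $u_0=1$. By induction on $s\geq1$, we construct a polynomial $u_s$, vectors $x_{1,s},\dots,x_{s,s}$ and integers $N_s\le N'_s$ with the following properties, where $x_{s,s-1}:=u_s$ and
\[q_s(f):=\sup_{\lambda\in K_s}\ \max_{N_s\le n\le N_s'}p_{j_s}(S^n_\lambda f).\]
\begin{enumerate}
\item $\val(u_s)>\deg(u_{s-1})$, $p_1(u_s)=1$, and $q_t(u_s)\le2^{-s}p_{j_t+2}(u_s)$ for $t<s$.
\item $p_s(x_{k,s}-x_{k,s-1})<4^{-s}$ and $q_t(x_{k,s}-x_{k,s-1})<4^{-s}$ for $k\le s$ and $t<s$.
\item For each $\lambda\in K_s$, there is $n\in[N_s,N'_s]$ such that, for all $k\le s$,
\[p_{j_s}(S_\lambda^nx_{k,s}-\delta_{k,k_s}y_s)<4^{-s}.\]
\item For all $g\in X$ and $\eps>0$, there is $f\in X$ such that $p_1(f-g)<\eps$ and $q_t(f)<\eps$ for every $t\le s$ of the second kind.
\end{enumerate}

Suppose that this has been done up to $s-1$; note that (4) is trivial at rank $0$. By~\eqref{first} and~\eqref{val}, there is $\nu>\deg(u_{s-1})$ such that $q_t(f)\le2^{-s}p_{j_t+2}(f)$ whenever $\val(f)\ge\nu$ and $t<s$ is of the first kind. By (4) at rank $s-1$, there are polynomials $f_m$ such that $p_1(f_m-z_1^\nu)\to0$ and $q_t(f_m)\to0$ for every $t<s$ of the second kind. The terms of degree less than $\nu$ in $f_m$ tend to $0$ in a finite-dimensional space, so we may delete them without affecting these limits. Then $u_s=f_m/p_1(f_m)$ satisfies (1) for $m$ large.

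Next we take $R\ge1$ such that $q_1,\dots,q_{s-1}$ are bounded by a multiple of $p_R$. If $s$ is of the first kind, we let $N_s=1$. Otherwise, we choose $N_s$ so large that Proposition~\ref{runge} applies to $K_s$, $R$ and $j_s$. Lemma~\ref{tuple} provides $x_{1,s},\dots,x_{s,s}$ and $N'_s$ satisfying (2) and (3). To obtain (4) when $s$ is of the second kind, we take the function given by (4) at rank $s-1$, and we approximate it for $p_R$ by a function on which $q_s$ is small, using Proposition~\ref{runge}. This completes the induction.

By (2), the limits $x_k=\lim_sx_{k,s}$ exist, and
\begin{equation}\label{pert}
p_k(x_k-u_k)\le\tfrac13,\qquad q_s(x_k-x_{k,s})\le4^{-s}\ \ (k\le s),\qquad q_s(x_k-u_k)\le4^{-s}\ \ (k>s).
\end{equation}
Since the $u_k$ involve pairwise disjoint sets of monomials, their closed linear span $M_0$ consists of the convergent series $u=\sum_k\alpha_ku_k$, and $p_r(u)=\sum_k|\alpha_k|p_r(u_k)$. In particular, $p_1(u)=\sum_k|\alpha_k|$. By~\eqref{pert}, the numbers $C_r=\sup_kp_r(x_k-u_k)$ are finite and $C_1\le\frac13$. Hence $Ju=\sum_k\alpha_kx_k$ is well defined on $M_0$, and $p_r(Ju-u)\le C_rp_1(u)$. It follows that $J$ is continuous, that $p_1(u)\le\frac32p_1(Ju)$ and that $p_r(u)\le p_r(Ju)+\frac32C_rp_1(Ju)$. Therefore $J$ is an isomorphism onto its range $M$, which is closed and infinite-dimensional.

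Let $x=Ju\in M\setminus\{0\}$. After multiplying $x$ by a scalar, we may assume that $\alpha_m=1$ for some $m$. Let $\lambda\in\Lambda$, let $K$ be one of our compact sets containing $\lambda$, let $y$ be in our dense set and let $j\ge1$. For each of the infinitely many $s$ such that $(K_s,y_s,j_s,k_s)=(K,y,j,m)$, take $n$ as in (3). By (1), (3) and~\eqref{pert},
\begin{align*}
p_j(S_\lambda^nx-y)&\le\sum_{k\le s}|\alpha_k|\,p_j(S^n_\lambda x_k-\delta_{k,m}y)+\sum_{k>s}|\alpha_k|\,q_s(x_k)\\
&\le2\cdot4^{-s}\sum_{k\le s}|\alpha_k|+\sum_{k>s}|\alpha_k|\big(4^{-s}+2^{-k}p_{j+2}(u_k)\big)\\
&\le2\cdot4^{-s}p_1(u)+2^{-s}p_{j+2}(u).
\end{align*}
The last quantity tends to $0$ as $s\to\infty$, so $x$ is hypercyclic for $S_\lambda$.
\end{proof}

\section{Common hypercyclic subspace for $\{\mu\varphi(D)\}$, $\{T_a\varphi(D)\}$ and $\{\mu T_a\psi(D)\}$}\label{SecMain}

In view of Theorem~\ref{transfer}, we only have to show that each of these three families has a residual set of common hypercyclic vectors. For the first one, this is due to Shkarin.

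\begin{theorem}[{\cite[Theorem~1.7]{Shk}}]\label{thmShk}
Let $T$ be an operator on a complex Fr\'echet space $Y$ and let $U\subset\C^d$ be open and connected. Let $F:U\to Y$ and $\varphi:U\to\C$ be holomorphic, with $\varphi$ non-constant, $TF(\zeta)=\varphi(\zeta)F(\zeta)$ on $U$, and $F(U)$ spanning a dense subspace. Then the operators $\mu T$ with $\inf|\varphi|<1/|\mu|<\sup|\varphi|$ have a dense $G_\delta$-set of common hypercyclic vectors.
\end{theorem}

With $F(\zeta)=e_\zeta$ and Liouville's Theorem, this applies to $\{\mu\varphi(D)\}_{\mu\ne0}$ for every non-constant $\varphi\in\E$.

For a continuous family $\{S_\lambda\}$, a compact set $K$ of parameters and an open set $V\subset X$, the set
\[G(K,V)=\{f\in X:\text{ for each }\lambda\in K,\text{ there is $n$ such that }S^n_\lambda f\in V\}\]
is open (see~\cite[Lemma~2.1]{Shk}). To get a residual set of common hypercyclic vectors, it is thus enough to cover the parameter set, for each non-empty $V$, by countably many compact sets $K$ for which $G(K,V)$ is dense.

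The problem of controlling $f$ near the points $na$ will be reduced to the lattices $\Gamma_r=4r(\Z+i\Z)^d$ by means of two classical facts. First, by Dirichlet's principle, for every $\delta>0$ there is $Q$ such that, for each $z\in\C^d$, some integer $k\in[1,Q]$ satisfies $\dist(kz,\Gamma_r)<\delta$; distances refer to $\|\cdot\|$. Secondly, if $g$ is an element of a compact group and $W$ is a neighbourhood of the identity, the set $\{n\geq1:g^n\in W\}$ is infinite and has bounded gaps.

\begin{lemma}\label{lattice}
Let $F$ be a finite subset of $\Gamma_r$, let $(g_w)_{w\in F}$ be entire functions and let $\eps>0$. There is a polynomial $f$ such that $p_r(T_wf-g_w)<\eps$ for every $w\in F$.
\end{lemma}
\begin{proof}
We may enlarge $F$ so that $F=F_0^d$ with $F_0\subset4r(\Z+i\Z)$. The closed polydiscs of radius $3r/2$ centred at the points of $F$ are pairwise disjoint. Their union is a product of plane compact sets with connected complement, so it is polynomially convex. We apply the Oka--Weil Theorem to the function equal to $g_w(\cdot-w)$ near the polydisc centred at $w$, and we conclude by~\eqref{cauchy}.
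\end{proof}

\begin{prop}\label{propTa}
Let $\varphi\in\E$. The operators $T_a\varphi(D)$, where $a\in\C^d$ and $e_a\varphi\notin\E_0$, have a residual set of common hypercyclic vectors.
\end{prop}
\begin{proof}
Let $V=\{h:p_j(h-y)<3\eps\}$. By the Lindel\"of property, it suffices to show that each $b$ with $e_b\varphi\notin\E_0$ has a compact neighbourhood $K$ such that $G(K,V)$ is dense. Replacing $\varphi$ by $e_b\varphi$, we may assume that $b=0$ and $\sigma:=\sigma(\varphi)>0$. Let $S=\varphi(D)$. Choose $\delta\in(0,1)$ such that $p_j(T_cy-y)<\eps$ for $\|c\|<\delta$, let $Q$ be given by Dirichlet's principle for $\delta$ and $\Gamma_{j+1}$, and let $K=\{a:\|a\|\le\sigma/(2Q)\}$.

Let $N>2j/\sigma$ be an integer and $r=j+N\sigma/2$, so that $r<N\sigma$. We claim that the range of $f\mapsto(S^{kN}f)_{0\le k\le Q}$ is dense in $(X,p_r)^{Q+1}$. If not, there are linear forms $\ell_0,\dots,\ell_Q$, not all zero, with $|\ell_k|\le p_r$ and $\sum_k\ell_k\circ S^{kN}=0$. Then $|\widehat\ell_k(\zeta)|\le e^{r|\zeta|}$ and $\sum_k\varphi^{kN}\widehat\ell_k=0$. Let $m$ be the largest index with $\ell_m\ne0$. At the points where $|\varphi|\ge1$, we have $|\widehat\ell_m||\varphi|^N\le\sum_{k<m}|\widehat\ell_k|$. Hence $|\widehat\ell_m|\max(1,|\varphi|)^N\le Qe^{r|\zeta|}$ everywhere, and Lemma~\ref{jensen} gives the contradiction $N\sigma\le r$.

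By Lemma~\ref{lattice}, there is $h\in X$ such that $p_{j+1}(T_wh-y)<\eps$ for all $w\in\Gamma_{j+1}$ with $\|w\|\le N\sigma/2+1$. By the claim, the functions $f$ such that $p_r(S^{kN}f-h)<\eps$ for $1\le k\le Q$ are dense in $(X,p_r)$. Take such an $f$ and let $a\in K$. There are $k\in[1,Q]$ and $w\in\Gamma_{j+1}$ such that $n=kN$ satisfies $\|na-w\|<\delta$. Since $\|na\|\le N\sigma/2$, we get from~\eqref{tame} that
\[p_j((T_aS)^nf-y)\le p_r(S^nf-h)+p_{j+1}(T_wh-y)+p_j(T_{na-w}y-y)<3\eps.\]
Thus $G(K,V)$ is dense for $p_r$. As $r$ is arbitrarily large, it is dense in $X$.
\end{proof}

We turn to the third family. For constant $\psi$, the next result is due to Shkarin~\cite{Shk} when $d=1$ and is close to the results of~\cite{Bay2,BayG} when $d\ge2$. We include this case for completeness.

\begin{prop}\label{propmuTa}
Let $\psi\in\E_0\setminus\{0\}$. The operators $\mu T_a\psi(D)$, where $\mu\in\C\setminus\{0\}$ and $a\in\C^d\setminus\{0\}$, have a residual set of common hypercyclic vectors.
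\end{prop}
\begin{proof}
Let $S=\psi(D)$. We fix $g_0,y\in X$, $j\ge1$ and $\eps>0$, and we let $\Gamma=\Gamma_{j+2}$. We first construct functions $g_w$, $w\in\Gamma\setminus\{0\}$, such that for all $\mu\neq0$ and $a\ne0$, there are $n\ge1$ and $w\in\Gamma\setminus\{0\}$ with
\begin{equation}\label{hit}
\|na-w\|<1\quad\text{and}\quad p_j(\mu^nT_{na-w}S^ng_w-y)<\eps.
\end{equation}
Choose $\delta\in(0,1)$ and an open neighbourhood $W$ of $y$ such that $p_j(cT_bh-y)<\eps$ whenever $|c-1|<\delta$, $\|b\|<\delta$ and $h\in W$.

Suppose that $\psi$ is not constant. We let $g_w=g$ for all $w\neq0$, where $g$ is a common hypercyclic vector for $\{\mu S\}_{\mu\ne0}$. Fix $\mu$ and $a$, and let $T=\mu S$. We need arbitrarily large $n$ such that $T^ng\in W$ and $\dist(na,\Gamma)<\delta$; the corresponding point $w$ is then non-zero. This is a special case of a result of~\cite{ShkU}, which can be checked as follows. The set $W$ contains a periodic point of $T$, say of period $m$. There is $L$ such that any $L+1$ consecutive positive integers include some $k$ with $\dist(kma,\Gamma)<\delta$. The open set $\bigcap_{k=0}^LT^{-km}(W)$ is non-empty, and $g$ is hypercyclic for $T^m$ by Ansari's Theorem (\cite{Ans}, see also~\cite[Chapter~6]{Gro}). So $T^{km}g\in W$ for arbitrarily remote blocks of $L+1$ consecutive integers $k$, which gives the required $n$.

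Suppose now that $\psi$ is constant; we may assume that $S=I$. Let $\gamma(r)=\theta(r)\sin\theta(r)$, where $\theta(r)=\log\log(r+3)$. The function $\gamma$ takes every real value at arbitrarily large points, and $r\gamma'(r)\to0$ as $r\to\infty$. We let $g_w=e^{-\|w\|\gamma(\|w\|)}y$. Fix $\mu$ and $a$, let $\beta=\log|\mu|/\|a\|$, and choose $r_k\to\infty$ with $\gamma(r_k)=\beta$. Let $\eta\in(0,\delta)$. Using bounded gaps in the group $(\C^d/\Gamma)\times\T$, we find integers $n_k$ and points $w_k\in\Gamma$ such that
\[n_k\|a\|=r_k+O(1),\qquad\|n_ka-w_k\|<\eta,\qquad|(\mu/|\mu|)^{n_k}-1|<\eta.\]
Then $\|w_k\|=r_k+O(1)$, and $\|w_k\|(\gamma(\|w_k\|)-\beta)\to0$ by the Mean Value Theorem. We have $\mu^{n_k}g_{w_k}=c_ky$, where $c_k=\mu^{n_k}e^{-\|w_k\|\gamma(\|w_k\|)}$ satisfies
\[\big|\log|c_k|\big|=\big|\beta(n_k\|a\|-\|w_k\|)\big|+o(1)\le|\beta|\eta+o(1).\]
If $\eta$ is small and $k$ is large, then $|c_k-1|<\delta$ and $w_k\neq0$, so~\eqref{hit} holds.

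Let now $K$ be a compact set of parameters $(\mu,a)$. The conditions~\eqref{hit} are open in $(\mu,a)$. Hence there are $\eps'<\eps$, $N\geq1$ and a finite set $F\subset\Gamma\setminus\{0\}$ such that each $(\mu,a)\in K$ satisfies~\eqref{hit} with $\eps'$ instead of $\eps$, for some $n\le N$ and some $w\in F$. Since $\psi\in\E_0$, it follows from~\eqref{tame} that there is $C$ such that
\[p_j(\mu^nT_bS^nh)\le Cp_{j+2}(h)\qquad((\mu,a)\in K,\ n\le N,\ \|b\|<1,\ h\in X).\]
Lemma~\ref{lattice} gives $f$ such that $p_{j+2}(f-g_0)<\eps$ and $Cp_{j+2}(T_wf-g_w)<\eps-\eps'$ for all $w\in F$. Writing $(\mu T_aS)^nf=\mu^nT_{na-w}S^nT_wf$, we see that for each $(\mu,a)\in K$, some $n\leq N$ satisfies $p_j((\mu T_aS)^nf-y)<\eps$. Since $g_0$, $y$, $j$ and $\eps$ are arbitrary, $G(K,V)$ is dense for every non-empty open set $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We may assume that $0\notin\A$. The operators under consideration form the union of countably many families of the following forms:
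\begin{itemize}
\item $\{\mu\varphi(D)\}_{\mu\ne0}$, with $\varphi\in\A$ non-constant;
\item $\{T_a\varphi(D):e_a\varphi\notin\E_0\}$, with $\varphi\in\A$;
\item a single non-scalar operator $T_a\varphi(D)$, with $\varphi\in\A$ and $e_a\varphi\in\E_0$ (at most one for each $\varphi$, by Lemma~\ref{jensen});
\item $\{\mu T_a\psi(D)\}_{\mu\ne0,\,a\neq0}$, with $\psi\in\A\cap\E_0$.
\end{itemize}
By Theorem~\ref{thmShk} and Propositions~\ref{propTa} and~\ref{propmuTa}, each of them has a residual set of common hypercyclic vectors. So their union has a common hypercyclic vector. Moreover, each of them is parametrized by a $\sigma$-compact subset of $\A\times\C^d\times\C$, where we identify $\mu\in\C$ with a constant function in $\E_0$. Theorem~\ref{transfer} therefore applies.
\end{proof}

\section{Families without common hypercyclic subspace}\label{SecNeg}

In this section $d=1$, and we prove the three parts of Theorem~\ref{sharp} in turn. For the first one, we estimate the measure of a set of parameters, in the spirit of Borichev's example in~\cite{Aba} and of~\cite{Shk}. The estimate comes from a count of sign changes, as in the Budan--Fourier Theorem.

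\begin{prop}\label{propa}
For every $f\in H(\C)$, the set of $(a,b)\in\R^2$ such that $f$ is hypercyclic for $e^bT_a(I+T_1)$ has Lebesgue measure zero.
\end{prop}
\begin{proof}
For $x\in\R$, let $u_n(x)=\re\,((I+T_1)^nf)(x)$, so that $u_{n+1}(x)=u_n(x)+u_n(x+1)$. Let
\[E_n=\{x\in\R:u_n(x)<0,\ u_{n+1}(x-1)>0,\ u_{n+1}(x)>0\}.\]
For a finite real sequence, call a \emph{change} a pair of consecutive terms of which exactly one is negative. Inserting between two consecutive terms their sum does not modify the number of changes. Deleting a term does not increase this number, and deleting a negative term lying between two positive ones lowers it by two.

Let $R,N\ge1$ be integers, let $L=(R+1)N+1$ and let $\theta\in[0,1)$. We pass from the row $(u_n(\theta+k))_{-L\le k\le L-n}$ to the row of index $n+1$ by inserting all the sums and then deleting the old terms. In doing so, we lose at least two changes for each $k\in(-L,L-n)$ such that $\theta+k\in E_n$. The row of index $0$ has at most $2L$ changes. Therefore
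\[\sum_{n\le N}\#\{k\in\Z:\theta+k\in E_n\cap[-RN,RN]\}\le L.\]
Integrating in $\theta$ and denoting the Lebesgue measure by $|\cdot|$, we obtain
\begin{equation}\label{count}
\sum_{n\le N}|E_n\cap[-RN,RN]|\le(R+2)N.
\end{equation}

Consider the non-empty open set
\[V=\{g\in H(\C):\re g(-1)>2,\ \re g(1)>2,\ -2<\re g(0)<-1\},\]
and let $Z_n$ be the set of $(a,b)\in[-R,R]\times\R$ such that $(e^bT_a(I+T_1))^nf\in V$. If $(a,b)\in Z_n$, then $na\in E_n$ and $1<e^{bn}|u_n(na)|<2$. For a given $a$, the latter condition confines $b$ to an interval of length $(\log2)/n$. Hence $|Z_n|\le n^{-2}|E_n\cap[-Rn,Rn]|$, and~\eqref{count} gives $\sum_{N/2<n\le N}|Z_n|\le4(R+2)/N$. It follows that $\sum_{n\geq1}|Z_n|<\infty$. By the Borel--Cantelli Lemma, for almost every $(a,b)\in[-R,R]\times\R$, the orbit of $f$ visits $V$ only finitely many times and is therefore not dense.
\end{proof}

For the other two parts, we use the following observation. An infinite-dimensional subspace $M$ of $H(\C)$ contains non-zero functions of arbitrarily large valuation. By~\eqref{cauchy} and~\eqref{val}, it follows that for every $m>0$,
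\begin{equation}\label{nodom}
\text{there is no constant $C$ such that }\sup_{|z|\le2m}|x(z)|\le Cp_m(x)\text{ for all }x\in M.
\end{equation}
We combine it with a variant of the usual criteria for the non-existence of hypercyclic subspaces (see~\cite{Men1} and~\cite[Chapter~10]{Gro}).

\begin{lemma}\label{escape}
Let $T$ be an operator on $H(\C)$, let $M$ be a closed subspace, let $j\ge1$ and let $m_n\to\infty$. Suppose that for every $n\ge1$, there is $x_n\in M$ with $p_{m_n}(x_n)\le1$ and $p_j(T^nx_n)>4^n$. Then $M$ contains a non-zero vector which is not hypercyclic for $T$.
\end{lemma}
\begin{proof}
Choose linear forms $\ell_n$ such that $|\ell_n|\le p_j\circ T^n$ and $|\ell_n(x_n)|>4^n$. Let $(\omega_n)$ be independent random variables, uniformly distributed in the unit disc. The series $x=\sum_n2^{-n}\omega_nx_n$ converges in $M$. Conditioning on the variables other than $\omega_n$, we see that the probability that $|\ell_n(x)|\le n$ is at most $(n2^{-n})^2$. Hence $p_j(T^nx)\to\infty$ almost surely.
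\end{proof}

From now on, $\varphi(\zeta)=\sin\zeta\sinh\zeta$, $\varphi_t=\varphi(\cdot+t)$ and $A_t=\varphi_t(D)$.

\begin{prop}\label{propb1}
A closed infinite-dimensional subspace $M$ of $H(\C)$ is a hypercyclic subspace for $A_t$ for at most countably many $t\in[0,\frac14]$.
\end{prop}
\begin{proof}
Let $n\ge1$ and $P_n=\{(n-2k)+i(n-2l):0\le k,l\le n\}$. The binomial formula applied to $\sin^n$ and $\sinh^n$ gives
\[A_t^n=\sum_{w\in P_n}c_{n,w}e^{tw}T_w,\qquad\text{with all }c_{n,w}\ne0.\]
Let $F_n$ be the set of $t\in[0,\frac14]$ such that $p_2(A_t^nx)\le4^np_{n/2}(x)$ for all $x\in M$, and suppose that $F_n$ is infinite. A non-trivial linear combination of the functions $t\mapsto e^{tw}$ has only finitely many zeros in $[0,\frac14]$. So the vectors $(e^{tw})_{w\in P_n}$, $t\in F_n$, span $\C^{P_n}$, and each $T_w$ with $w\in P_n$ is a linear combination of operators $A_t^n$ with $t\in F_n$. Since the discs of radius $2$ centred at the points of $P_n$ cover $\{|z|\le n\}$, there is $C$ such that
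\[\sup_{|z|\le n}|x(z)|\le\max_{w\in P_n}p_2(T_wx)\le Cp_{n/2}(x)\qquad(x\in M).\]
This contradicts~\eqref{nodom}. Thus each $F_n$ is finite, and Lemma~\ref{escape} applies to $A_t$ for every $t\notin\bigcup_nF_n$.
\end{proof}

The common hypercyclic vectors of this family are obtained by the discretization method of Costakis and Sambarino~\cite{Cos}.

\begin{prop}\label{propb2}
The family $\{A_t\}_{t\in[0,1/4]}$ has a residual set of common hypercyclic vectors.
\end{prop}
\begin{proof}
We have $\varphi(\zeta)=\zeta^2\prod_{k\ge1}(1-\zeta^4/(k\pi)^4)$, and $\sum_k|\zeta|^4/(k\pi)^4=|\zeta|^4/90<0.3$ for $|\zeta|\le\frac94$. Hence $0.7|\zeta|^2\le|\varphi(\zeta)|\le1.4|\zeta|^2$ on this disc. It follows that for $t\in[0,\frac14]$, the function $\varphi_t$ has no zero in the annulus $\Omega=\{\frac13\le|\zeta|\le2\}$, and that
\[|\varphi_t|\le\tfrac12\ \text{ on }\{|\zeta|=\tfrac13\},\qquad|\varphi_t|\ge2\ \text{ on }\{|\zeta|=2\}.\]
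Integrating $\varphi'/\varphi$, we find $\kappa>0$ such that for $s,t\in[0,\frac14]$, we can write $\varphi_t/\varphi_s=e^{h}$ on $\Omega$ with $|h|\le\kappa|t-s|$.

For a polynomial $y=\sum_ky_kz^k$ and a function $F$ holomorphic near $\Omega$, let
\[I_y(F)=\frac1{2\pi i}\int_{|\zeta|=\rho}F(\zeta)\Big(\sum_k\frac{k!\,y_k}{\zeta^{k+1}}\Big)e_\zeta\,d\zeta\in H(\C).\]
This does not depend on $\rho\in[\frac13,2]$. Moreover, $I_y(1)=y$, $A_tI_y(F)=I_y(\varphi_tF)$, and $p_j(I_y(F))\le C_{y,j}\max_{|\zeta|=\rho}|F|$ for each such $\rho$.

Let $g$ and $y$ be polynomials, let $j\ge1$, let $\delta>0$, and let $L$ be an integer with $2^L>e^{2\kappa\delta}$. Set $t_1=0$ and $t_{k+1}=t_k+\delta/(kL)$, let $m$ be the last index with $t_m\le\frac14$, and define
\[f=g+\sum_{k=1}^mI_y(\varphi_{t_k}^{-kL}).\]
Taking $\rho=2$, we get $p_j(f-g)\le C_{y,j}\sum_{k\ge1}2^{-kL}$. Given $t\in[0,\frac14]$, let $l\le m$ be such that $t_l\le t<t_{l+1}$. Then
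\[A_t^{lL}f=I_g(\varphi_t^{lL})+\sum_{k=1}^mI_y(F_k),\qquad\text{where }F_k=\varphi_t^{lL}\varphi_{t_k}^{-kL}.\]
We have $|F_l-1|\le e^{\kappa\delta}-1$ on $\Omega$. For $k\ne l$, we have $\min(k,l)L|t-t_k|\le2\delta|k-l|$. Furthermore, $F_k$ is the product of $(\varphi_t/\varphi_{t_k})^{\min(k,l)L}$ by $\varphi_t^{(l-k)L}$ if $k<l$, and by $\varphi_{t_k}^{-(k-l)L}$ if $k>l$. Thus $|F_k|\le(e^{2\kappa\delta}2^{-L})^{|k-l|}$ on $\{|\zeta|=\frac13\}$ in the first case and on $\{|\zeta|=2\}$ in the second case. Consequently,
\[p_j(A_t^{lL}f-y)\le C_{g,j}2^{-L}+C_{y,j}\Big(e^{\kappa\delta}-1+2\sum_{k\ge1}(e^{2\kappa\delta}2^{-L})^k\Big).\]
This bound and the bound on $p_j(f-g)$ do not depend on $t$, and they are arbitrarily small for $\delta$ small and $L$ large. So $G([0,\frac14],V)$ is dense for every non-empty open set $V$.
\end{proof}

It remains to deal with families which are not $\sigma$-compact.

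\begin{prop}\label{propc}
Let $f$ be hypercyclic for $P(D)$ for every non-constant polynomial $P$ with coefficients in $\mathbb Q+i\mathbb Q$. For every closed infinite-dimensional subspace $M$ of $H(\C)$, there is $\psi\in\E_0$ such that $f$ is hypercyclic for $\psi(D)$ and $M$ is not a hypercyclic subspace for $\psi(D)$.
\end{prop}
\begin{proof}
Let $(V_n)_{n\geq1}$ be a base of non-empty open sets of $H(\C)$, let $\tau_n=1/\sqrt n$ and $m_n=\sqrt n/4$. We consider
\begin{align*}
O_n&=\{\psi\in\E_0:\psi(D)^kf\in V_n\text{ for some }k\},\\
W_n&=\{\psi\in\E_0:p_1(\psi(D)^nx)>4^n\text{ for some $x\in M$ with }p_{m_n}(x)\le1\}.
\end{align*}
By~\eqref{tame}, both sets are open for the norm $\|\cdot\|_{\tau_n}$. We show that they are also dense for this norm. For $O_n$, this holds because Taylor series converge in $\E_0$, so that the polynomials $P$ of the statement are dense in $\E_0$.

Suppose that a closed $\|\cdot\|_{\tau_n}$-ball with centre $\psi$ and radius $\eta>0$ misses $W_n$. Let $\beta$ be a polynomial with $\|\beta\|_{\tau_n}\le\eta$. Since $\beta^n=\int_\T\omega^{-n}(\psi+\omega\beta)^n\,d\omega$, we have $p_1(\beta(D)^nx)\le4^np_{m_n}(x)$ for all $x\in M$. If $|a|\le\tau_n/2$, the Taylor polynomials of $\eta e_a$ have $\|\cdot\|_{\tau_n}$-norm at most $\eta$ and converge to $\eta e_a$ for this norm. Hence $\eta^np_1(T_{na}x)\le4^np_{m_n}(x)$ for all $x\in M$ and all such $a$. As $n\tau_n/2=2m_n$, this contradicts~\eqref{nodom}. So $W_n$ is dense.

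The norms $\|\cdot\|_{\tau_n}$ increase with $n$. We can therefore choose a decreasing sequence $(B_n)$, where $B_n\subset O_n\cap W_n$ is a closed $\|\cdot\|_{\tau_n}$-ball of $\E_0$ with radius in $(0,2^{-n}]$. The centres form a Cauchy sequence in $\E_0$, whose limit $\psi$ belongs to every $B_n$. Then $f$ is hypercyclic for $\psi(D)$, and Lemma~\ref{escape} applies to $\psi(D)$ and $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Assertion (a) follows from Proposition~\ref{propa}. In (b), the common hypercyclic vectors are given by Proposition~\ref{propb2}. A countable subfamily has a common hypercyclic subspace by Theorem~\ref{mainthm}, and an uncountable one has none by Proposition~\ref{propb1}. For (c), Baire's theorem provides a function $f$ as in Proposition~\ref{propc}, and we take for $\Psi$ the set of all $\psi\in\E_0$ such that $f$ is hypercyclic for $\psi(D)$.
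\end{proof}

\end{document}
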